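\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\backslash}
\newcommand{\AI}{\mathcal{AI}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\T}[1]{{}^t\!{#1}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
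\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of a bound on the Fourier coefficients of Siegel cusp forms of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a cuspidal Hecke eigenform for $\Sp_4(\Z)$ outside the Saito--Kurokawa space. Comtat, Marzec-Ballesteros and Saha bounded the mean square of its Fourier coefficients of any given content and discriminant by central $L$-values, uniformly in the weight. We give a shorter proof of their theorem. Like theirs, it starts from the period identity of Furusawa and Morimoto. The local integrals are then bounded by one application of Plancherel's formula on $\Q_p^3$, which treats all primes, contents, conductors and characters at once.
\end{abstract}

\maketitle

\section{Introduction}

One way to bound the sup-norm of a holomorphic cusp form is to bound its Fourier coefficients uniformly in the weight and then sum the Fourier series. Xia \cite{Xia} did this for eigenforms on $\SL_2(\Z)$, and Blomer \cite{Blomer} did it for Saito--Kurokawa lifts under the Lindel\"of hypothesis. For the other Siegel eigenforms of degree 2, the required input is a theorem of Comtat, Marzec-Ballesteros and Saha \cite{CMS}. This note gives a short proof of that theorem.

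Let $\Gamma=\Sp_4(\Z)$, and write a cusp form $F\in S_k(\Gamma)$ of weight $k$ as
\[
F(Z)=\sum_{S\in\Lambda_2}a(F,S)e^{2\pi i\Tr(SZ)},\qquad Z=X+iY\in\mathbb H_2 .
\]
Here $\Lambda_2$ is the set of positive definite $S=\mat a{b/2}{b/2}c$ with $a,b,c\in\Z$. Such a matrix has content $c(S)=\gcd(a,b,c)$ and discriminant $\disc(S)=b^2-4ac$. Put
$\|F\|_2^2=\br{F,F}=\int_{\Gamma\bs\mathbb H_2}|F(Z)|^2(\det Y)^{k-3}\,dX\,dY$.

Throughout, $L$ is a positive integer and $D\equiv0,1\pmod 4$ is a negative integer. The $\SL_2(\Z)$-classes in $\Lambda_2$ of content $L$ and discriminant $L^2D$ are indexed by the class group $H_D$ of the quadratic order of discriminant $D$. A character $\Lambda$ of $H_D$ is a Hecke character of $\Q(\sqrt D)$, and $\AI(\Lambda)$ denotes its automorphic induction to $\GL_2$. Dickson, Pitale, Saha and Schmidt \cite{DPSS} treated $L=1$ and fundamental $D$. They derived an exact formula for the character sums of the coefficients over $H_D$ from Liu's refinement \cite{Liu} of the Gan--Gross--Prasad (GGP) conjecture, which Furusawa and Morimoto \cite{FM} have since proved in this setting. The main theorem of \cite{CMS} covers all $L$ and $D$.

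\begin{theorem}[{\cite[Theorem 1.1]{CMS}}; see Theorem \ref{t:main}]\label{t:intro}
Let $F\in S_k(\Gamma)$ be a Hecke eigenform, not a Saito--Kurokawa lift, with automorphic representation $\pi$. For all $L$ and $D$,
\begin{equation}\label{e:intro}
\sum_{\substack{S\in\Lambda_2/\SL_2(\Z)\\ c(S)=L,\ \disc(S)=L^2D}}|a(F,S)|^2\ll_\eps\br{F,F}\frac{(4\pi)^{2k}}{\Gamma(2k-1)}L^{2k-3+\eps}|D|^{k-\frac32+\eps}\sum_{\Lambda\in\widehat{H_D}}\frac{L(1/2,\pi\times\AI(\Lambda))}{L(1,\pi,\Ad)}.
\end{equation}
\end{theorem}

The ratios of $L$-values on the right are non-negative by Lapid's theorem \cite{Lapid}. For completeness, Section \ref{s:sup} also derives the two applications made in \cite{CMS}.

\begin{corollary}[{\cite[Corollary 1.2, Theorem 1.3]{CMS}}]\label{c:GRH}
Under the Generalized Riemann Hypothesis (GRH), every such $F$ and every $S\in\Lambda_2$ satisfy
\[
\frac{|a(F,S)|}{\|F\|_2}\ll_\eps\frac{k^{\frac14+\eps}(4\pi)^k}{\Gamma(k)}c(S)^{-\frac12}\det(S)^{\frac{k-1}2+\eps},
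\qquad
\frac{\|(\det Y)^{\frac k2}F\|_\infty}{\|F\|_2}\ll_\eps k^{\frac54+\eps}.
\]
\end{corollary}

In more recent work, Wang and Yi \cite{WY} prove $a(F,S)\ll_{F,\eps}\det(S)^{\frac k2-\frac5{12}+\eps}$ unconditionally, and Hua and Yi \cite{HuaYi} bound local Bessel integrals for rational multiples of a fundamental matrix and trivial $\Lambda$. We know of no earlier proof of Theorem \ref{t:intro} other than the one in \cite{CMS}.

Let us compare that proof with the present one. The GGP identity reduces the theorem to bounding a local Bessel integral at each prime dividing $2LD$, and this is where the difficulty lies. In \cite{CMS}, the identity is applied with a fundamental matrix to a translate of the spherical vector. Sugano's formula \cite{Sugano} reduces to the translate that matches the conductor of $\Lambda$. For unramified $\Lambda$ the value of the integral is then taken from \cite{DPSS}. For ramified $\Lambda$ it is estimated using Macdonald's formula, volume computations in Cartan double cosets, a truncation argument, and separate coset representatives for inert, ramified and split tori.

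Here we apply the identity to the spherical vector itself, with a matrix of content $L$ and discriminant $L^2D$. The local claim becomes simply that the integral is $O_\eps(|L^2D|_p^{-\eps})$. In the induced model, the spherical vector is an elementary function of a symmetric matrix, and the unipotent part of the Bessel subgroup acts by translation. One substitution bounds the Fourier transform of this function (Lemma \ref{l:fourier}). Plancherel's formula then bounds the Bessel integral by the square of an integral in one variable. None of the local ingredients listed in the previous paragraph is needed, and the conductor of $\Lambda$ and the splitting of $p$ never appear.

The use of the induced model for such integrals is not new. Bump, Friedberg and Furusawa \cite{BFF} obtain the Bessel functional by integrating over an open orbit in the flag variety. Integrals of matrix coefficients are factored into two such functionals by Lapid and Mao \cite{LM} and Sakellaridis and Venkatesh \cite{SV} in the Whittaker case, and by Liu \cite{Liu} in the unramified Bessel case. Closest to us, Hsieh and Yamana \cite{HY} prove such a factorization for principal series of $\GSp_4$ and apply it to ordinary vectors. What we add is the uniform estimate of Lemma \ref{l:fourier}, together with the observation that an inequality can replace the exact factorization. As in \cite{CMS}, we use no cancellation in the integral over the torus. The global argument follows the outline of \cite{DPSS,CMS}.

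\subsection*{Notation}
Implied constants depend only on $\eps$, and we assume $0<\eps<1/8$. All $L$-functions are without archimedean factors, and a superscript $\Sigma$ removes the Euler factors at the primes in $\Sigma$. Let $G=\GSp_4$ be the similitude group of $J=\mat0{1_2}{-1_2}0$, with similitude character $\mu$. Let $V$ be the space of symmetric $2\times2$ matrices. For $X,R\in V$ and $A\in\GL_2$, put
\begin{gather*}
n(X)=\mat{1_2}X0{1_2},\qquad m(A)=\mat A00{\det(A)\,\T A^{-1}},\\
X*A=\det(A)\,A^{-1}X\,\T A^{-1},\qquad R_A=\det(A)^{-1}\,\T ARA .
\end{gather*}
The linear maps $X\mapsto X*A$ and $R\mapsto R_A$ have determinant $1$, and
\begin{equation}\label{e:conj}
n(X)m(A)=m(A)n(X*A),\qquad \Tr\bigl(R_A(X*A)\bigr)=\Tr(RX).
\end{equation}
We use the coordinates $X=\mat xyyz$ and $R=\mat a{b/2}{b/2}c$, so that $\Tr(RX)=ax+by+cz$, and the measures $dX=dx\,dy\,dz$ and $dR=da\,db\,dc$.

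\section{Local calculations}\label{s:local}

\subsection{Basic facts and definitions}

\subsubsection{The torus}\label{s:torus}
Choose integers $b_0,c_0$ with $b_0^2-4c_0=D$. From now until the end of Section \ref{s:GGP}, put
\[
S=L\begin{bmatrix}1&b_0/2\\b_0/2&c_0\end{bmatrix},\qquad \omega=\begin{bmatrix}-b_0&-c_0\\1&0\end{bmatrix},\qquad T=\{t\in\GL_2:S_t=S\}.
\]
The torus $T$ consists of the invertible matrices $x+y\omega$, and $\Z[\omega]$ is the order of discriminant $D$. Let $\bar T$ be the quotient of $T$ by the scalars. For a prime $p$, let $T(\Z_p)=T(\Q_p)\cap\GL_2(\Z_p)=\Z_p[\omega]^\times$. Let $dt$ be the Haar measure on $\bar T(\Q_p)$ that gives the image of $T(\Z_p)$ volume $1$.

\subsubsection{The local Bessel integral}
In the rest of Section \ref{s:local}, $p$ is any prime, $|\cdot|$ is the $p$-adic absolute value on $\overline{\Q}_p$, and $\|\cdot\|$ is the maximum norm on vectors. We write $\br u=\max(1,|u|)$. We give $\Z_p$ volume $1$ and fix a character $\psi$ of $\Q_p$ of conductor $\Z_p$.

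Let $\pi$ be an irreducible, tempered, spherical representation of $G(\Q_p)$ with trivial central character. Let $\phi$ be its spherical vector, and let $\Phi(g)=\br{\pi(g)\phi,\phi}/\br{\phi,\phi}$. For a unitary character $\Lambda$ of $\bar T(\Q_p)$, the local Bessel integral is
\begin{equation}\label{e:defJ}
J_p=\int_{\bar T(\Q_p)}\Lambda^{-1}(t)\lim_{j\to\infty}I_j(t)\,dt,\qquad
I_j(t)=\int_{p^{-j}V(\Z_p)}\Phi(n(Y)m(t))\,\psi(-\Tr(SY))\,dY .
\end{equation}
For each $t$ the sequence $I_j(t)$ is eventually constant \cite[Proposition 3.1]{Liu}.

\subsection{Main result}

\begin{proposition}\label{p:local}
We have $J_p\ll_\eps|L^2D|_p^{-\eps}$, uniformly in $p$, $\pi$, $\Lambda$, $L$ and $D$.
\end{proposition}

\subsection{The Fourier transform of the spherical vector}

\subsubsection{Two integrals in one variable}
For $\alpha\in\overline{\Q}_p$, the set $\{u\in\Q_p:|u-\alpha|\le r\}$ has volume at most $r$. Hence, for every measurable $E\subset\Q_p$,
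\begin{equation}\label{e:one}
\int_E|u-\alpha|^{-\sigma}\,du\le\int_0^{\vol(E)}r^{-\sigma}\,dr=\frac{\vol(E)^{1-\sigma}}{1-\sigma}\qquad(0<\sigma<1).
\end{equation}
Next let $\Re s>1$, let $c\ne0$, and let $\rho\ge1$ be a power of $p$. We have $\max(\rho,|v|)^{-s}=(1-p^{-s})\sum_{p^n\ge\rho}p^{-ns}\mathbf 1_{|v|\le p^n}$, and so
\begin{equation}\label{e:two}
\int_{\Q_p}\max(\rho,|v|)^{-s}\psi(-cv)\,dv=(1-p^{-s})\sum_{\rho\le p^n\le|c|^{-1}}p^{n(1-s)}\ll(\rho|c|)^{-\eps},
\end{equation}
by counting the terms of the sum. This integral vanishes if $|c|>1$.

\subsubsection{The induced model}
Let $g_3,g_4$ be the last two rows of $g\in G(\Q_p)$, and consider
\[
\phi(g)=|\mu(g)|^{\frac{s_1}2+s_2}\,\|g_3\|^{-s_1}\,\|g_3\wedge g_4\|^{-s_2},\qquad \Re s_1=\Re s_2=1 .
\]
This function is right $G(\Z_p)$-invariant. Left translation by an element of the standard Borel subgroup with diagonal $(a_1,a_2,\mu/a_1,\mu/a_2)$ multiplies it by $|a_1|^{s_1+s_2}|a_2|^{s_2}|\mu|^{-s_1/2-s_2}$. That factor is the square root $|a_1^2a_2||\mu|^{-3/2}$ of the modulus character times a unitary unramified character trivial on the centre, and every such character occurs. So, for suitable $s_1$ and $s_2$, we may take this function as the spherical vector of $\pi$. The invariant inner product is integration with respect to $du\,dX$ over the representatives
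\[
g(u,X)=J^{-1}\,m\bigl(\mat1u01\bigr)\,n(X),\qquad u\in\Q_p,\quad X\in V(\Q_p),
\]
of the big Bruhat cell. Since $\phi(g(u,X))=1$ for integral $u$ and $X$, we have $\br{\phi,\phi}\ge1$.

For a non-zero row vector $\xi\in\Q_p^2$, define
\[
f(\xi,X)=\|(\xi,\xi X)\|^{-s_1}\max(1,|x|,|y|,|z|,|\det X|)^{-s_2}.
\]
For $A\in\GL_2(\Q_p)$, the lower half of $g(u,X)m(A)$ is $\mat1u01A\cdot(1_2,\,X*A)$. Therefore
\begin{equation}\label{e:model}
\phi(g(u,X)m(A))=|\det A|^{s_1/2}f(\xi A,X*A),\qquad\xi=(1,u).
\end{equation}

\subsubsection{The required bound}
Let $\hat f(\xi,R)=\int f(\xi,X)\psi(-\Tr(RX))\,dX$, in the $L^2$ sense. Put
\[
Q_R(\xi)=\xi\adj(R)\,\T\xi=c\xi_1^2-b\xi_1\xi_2+a\xi_2^2 .
\]
The adjugate satisfies $\adj(R_A)=\adj(R)*A$, and so
\begin{equation}\label{e:Q}
Q_{R_A}(\xi A)=\det(A)\,Q_R(\xi).
\end{equation}

\begin{lemma}\label{l:fourier}
For each $\xi\neq0$ the function $f(\xi,\cdot)$ is square-integrable, and for almost every $R$,
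\[
\hat f(\xi,R)\ll_\eps\|\xi\|^{-1+2\eps}\,|Q_R(\xi)|^{-\eps}.
\]
\end{lemma}

\begin{proof}
In absolute value, both sides are homogeneous of degree $-1$ in $\xi$. Also $f(\xi A,X*A)=f(\xi,X)$ for $A\in\GL_2(\Z_p)$. By \eqref{e:conj} and \eqref{e:Q}, we may therefore take $\xi=(1,0)$. We must then show that $\hat f\ll|c|^{-\eps}$, where
\[
f=\max(1,|x|,|y|)^{-s_1}\max(1,|x|,|y|,|z|,|xz-y^2|)^{-s_2}.
\]

Suppose first that $\Re s_1,\Re s_2>1$. Put $(y,z)=(u,v)$ if $|x|\le1$, and $(y,z)=(xu,xu^2+v)$ if $|x|>1$. In the second case $xz-y^2=xv$ and $dy\,dz=|x|\,du\,dv$. In both cases the ultrametric inequality gives
\[
f=\br x^{-s_1-s_2}\,\br u^{-s_1}\max(\br u^2,|v|)^{-s_2}.
\]
Thus $f$ is integrable, and
\begin{multline*}
\hat f=\int_{\Q_p}\br u^{-s_1}
\left[\int_{|x|\le1}\psi(-ax-bu)\,dx+\int_{|x|>1}|x|^{1-s_1-s_2}\psi\bigl(-x(a+bu+cu^2)\bigr)\,dx\right]\\
\times\left[\int_{\Q_p}\max(\br u^2,|v|)^{-s_2}\psi(-cv)\,dv\right]du .
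\end{multline*}
The second bracket vanishes if $|c|>1$, so let $0<|c|\le1$. By \eqref{e:two}, the second bracket is $\ll\br u^{-2\eps}|c|^{-\eps}$. Factor $a+bu+cu^2=c(u-\alpha_1)(u-\alpha_2)$ over $\overline{\Q}_p$. By \eqref{e:two} with $\rho=1$, the first bracket is
\[
\ll1+|a+bu+cu^2|^{-\eps}\le|c|^{-\eps}\bigl(1+|u-\alpha_1|^{-2\eps}+|u-\alpha_2|^{-2\eps}\bigr).
\]
Hence
\[
\hat f\ll|c|^{-2\eps}\int_{\Q_p}\br u^{-1-2\eps}\bigl(1+|u-\alpha_1|^{-2\eps}+|u-\alpha_2|^{-2\eps}\bigr)\,du\ll|c|^{-2\eps}.
\]
In the last step we used \eqref{e:one} on the sets $|u-\alpha_i|\le1$, and $\int\br u^{-1-2\eps}du\le\sum_{n\ge0}2^{-2n\eps}$ for the rest. The bound is uniform in $s_1$ and $s_2$.

Now let $\Re s_1=\Re s_2=1$. Then $|f|^2$ is the function above with exponents $(2,2)$, so $f\in L^2$. By dominated convergence, $f$ is the $L^2$-limit as $\delta\to0^+$ of the functions with exponents $(s_1+\delta,s_2+\delta)$. The bound therefore holds for $\hat f$ almost everywhere. Finally, replace $\eps$ by $\eps/2$.
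\end{proof}

\subsection{Proof of Proposition \ref{p:local}}

\subsubsection{A coordinate on the torus}
Put $t_u=u+\omega$ and $q(u)=\det t_u=u^2-b_0u+c_0$. The second row of $t_u$ is $\xi=(1,u)$, and $Q_S(\xi)=Lq(u)$. The matrices $t_u$ with $q(u)\ne0$ represent each non-trivial element of $\bar T(\Q_p)$ once. Since $dx\,dy/|\det(x+y\omega)|$ is a Haar measure on $T(\Q_p)$,
\[
d^*t=\frac{du}{|q(u)|}
\]
is a Haar measure on $\bar T(\Q_p)$. The image of $T(\Z_p)$ contains the $t_u$ with $|u|>1$, which have $d^*t$-measure $1/p$. It also contains those with $|u|\le1$ and $|q(u)|=1$, which have measure at least $1-2/p$. Its total measure is thus at least $1/2$, and $dt\le2\,d^*t$. Define a function on $\bar T(\Q_p)$ by
\[
\eta(t)=\left(\frac{|\det t|}{\|(0,1)t\|^2}\right)^{\frac12-\eps}.
\]

\subsubsection{The unipotent integral}
By \eqref{e:model}, again with $\xi=(1,u)$,
\[
\Phi(n(Y)m(t))=\frac{|\det t|^{s_1/2}}{\br{\phi,\phi}}\int_{\Q_p}\int_{V(\Q_p)}f\bigl(\xi t,(X+Y)*t\bigr)\,\overline{f(\xi,X)}\,dX\,du .
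\]
Apply Plancherel's formula in $X$, and integrate against $\psi(-\Tr(SY))$ over the compact group $p^{-j}V(\Z_p)$. The integrals may be interchanged by Cauchy--Schwarz, and we get
\begin{equation}\label{e:planch}
I_j(t)=\frac{|\det t|^{s_1/2}}{\br{\phi,\phi}}\int_{\Q_p}\frac1{\vol(\Omega_j)}\int_{\Omega_j}\hat f(\xi t,R_t)\,\overline{\hat f(\xi,R)}\,dR\,du ,
\end{equation}
where $\Omega_j$ is the set of $R$ whose coordinates $a,b,c$ are congruent to those of $S$ modulo $p^j$. By Lemma \ref{l:fourier} and \eqref{e:Q},
\begin{equation}\label{e:point}
|\det t|^{\frac12}\,|\hat f(\xi t,R_t)|\ll\left(\frac{|\det t|}{\|\xi t\|^2}\right)^{\frac12-\eps}|Q_R(\xi)|^{-\eps}=\eta(t_ut)\,|q(u)|^{-\frac12+\eps}\,|Q_R(\xi)|^{-\eps}.
\end{equation}
The case $t=1$ bounds the other factor in \eqref{e:planch}.

The quantity $Q_R(\xi)$ is linear in $R$. As $R$ runs over $\Omega_j$, it is therefore uniformly distributed on a ball $E$ containing $Lq(u)$. If $0\notin E$, the absolute value is constant on $E$. If $0\in E$, then $\vol(E)\ge|Lq(u)|$ and we apply \eqref{e:one}. In either case the mean of $|Q_R(\xi)|^{-2\eps}$ over $\Omega_j$ is $\ll|Lq(u)|^{-2\eps}$. So \eqref{e:planch} and \eqref{e:point} give, uniformly in $j$,
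\[
I_j(t)\ll|L|^{-2\eps}\int_{\Q_p}\eta(t_ut)\,\eta(t_u)\,\frac{du}{|q(u)|}.
\]
The right side is a convolution on $\bar T(\Q_p)$. Integrating it over $t$, we obtain
\begin{equation}\label{e:square}
J_p\ll|L|^{-2\eps}\left(\int_{\bar T(\Q_p)}\eta(t)\,d^*t\right)^2=|L|^{-2\eps}\left(\int_{\Q_p}\br u^{-1+2\eps}\,|q(u)|^{-\frac12-\eps}\,du\right)^2.
\end{equation}

\subsubsection{The torus integral}
For $|u|>1$ the last integrand is $|u|^{-2}$, which contributes $1/p$. Now let $|u|\le1$. Write $q(u)=(u-\beta_1)(u-\beta_2)$, so that $|\beta_i|\le1$ and $|\beta_1-\beta_2|=|D|^{1/2}$. Let $r\le1$ be the smaller of the two numbers $|u-\beta_i|$. The larger is at least $\max(r,|D|^{1/2})\ge r^{1-8\eps}|D|^{4\eps}$. Hence
\[
|q(u)|^{-\frac12-\eps}\le\bigl(r^{2-8\eps}|D|^{4\eps}\bigr)^{-\frac12-\eps}\le|D|^{-4\eps}\bigl(|u-\beta_1|^{-1+2\eps}+|u-\beta_2|^{-1+2\eps}\bigr).
\]
By \eqref{e:one}, the integral in \eqref{e:square} is $\ll|D|^{-4\eps}$. Thus $J_p\ll|L^2D|^{-8\eps}$, and we replace $\eps$ by $\eps/8$. \qed

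\section{Bounds on Fourier coefficients and sup-norms}

\subsection{Siegel cusp forms and representations}
Let $F\neq 0$ be as in Theorem \ref{t:intro}; then $k\ge10$. Its adelization is the function on $G(\A)$ given by
\[
\phi_F(\gamma g\kappa)=\mu(g)^kj(g,i1_2)^{-k}F(g\br{i1_2}),\qquad\gamma\in G(\Q),\quad g\in G(\R)^+,\quad\kappa\in G(\widehat\Z),
\]
where $j$ is the usual factor of automorphy. It generates an irreducible cuspidal representation $\pi$ with trivial central character. It is a pure tensor, spherical at every prime and of lowest weight in the holomorphic discrete series at infinity \cite{AS,NPS}. The Petersson norm $\br{\phi_F,\phi_F}$ for the Tamagawa measure is an absolute constant times $\br{F,F}$. Since $F$ is not a Saito--Kurokawa lift, $\pi$ is tempered by Weissauer's theorem \cite{Weissauer}.

\subsection{Bessel periods and Fourier coefficients}
Let $S$ and $T$ be as in Section \ref{s:torus}, and put $h=|H_D|$. We have
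\[
H_D=T(\A)/T(\Q)T(\R)T(\widehat\Z).
\]
Write $t\in T(\A)$ as $\gamma g\kappa$ with $\gamma\in\GL_2(\Q)^+$, $g\in\GL_2(\R)^+$ and $\kappa\in\GL_2(\widehat\Z)$. The lattice $\Z^2$ is free of rank one over $\Z[\omega]$, with norm form $S/L$. The lattice $\gamma\Z^2$ is the invertible ideal attached to $t$, and $S_\gamma/L$ is its normalized norm form in an oriented basis. By the correspondence between ideals and forms \cite[Theorem 7.7]{Cox}, the map $t\mapsto S_\gamma$ gives a bijection from $H_D$ to the classes of content $L$ and discriminant $L^2D$. We write $a(F,t)=a(F,S_\gamma)$.

Let $\psi$ be the character of $\Q\bs\A$ with $\psi(x)=e^{2\pi ix}$ for $x\in\R$. For $\Lambda\in\widehat{H_D}$, the Bessel period of $\phi_F$ is
\[
B(\Lambda)=\int_{\bar T(\Q)\bs\bar T(\A)}\Lambda^{-1}(t)\int_{V(\Q)\bs V(\A)}\phi_F(n(X)m(t))\,\psi(-\Tr(SX))\,dX\,dt .
\]
Both measures are Tamagawa measures, so the two quotients have volumes $2$ and $1$. By \eqref{e:conj}, the inner integral equals
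\[
\int_{V(\Q)\bs V(\A)}\phi_F(n(X)m(g))\,\psi(-\Tr(S_\gamma X))\,dX=a(F,S_\gamma)\,e^{-2\pi\Tr(S_{\gamma g})}.
\]
The real matrix $\gamma g$ lies in $T(\R)$, so $S_{\gamma g}=S$. Hence
\begin{equation}\label{e:period}
B(\Lambda)=\frac2h\,e^{-2\pi\Tr(S)}\sum_{t\in H_D}\Lambda^{-1}(t)\,a(F,t).
\end{equation}

\subsection{The refined GGP identity and the main theorem}\label{s:GGP}
Give the compact group $\bar T(\R)$ volume $1$, and give each $\bar T(\Q_p)$ the measure $dt$ of Section \ref{s:torus}. The Tamagawa measure is a constant $C_T$ times the product of these measures. The quotient $\bar T(\Q)\bs\bar T(\A)$ consists of $h$ orbits of the image of $T(\R)T(\widehat\Z)$ in $\bar T(\A)$, each with stabilizer $\Z[\omega]^\times/\{\pm1\}$. So $C_T=w/h$, where $w=|\Z[\omega]^\times|\le6$. Let $\chi_D=\left(\frac D\cdot\right)$. Dirichlet's class number formula $2\pi h=w|D|^{1/2}L(1,\chi_D)$, which holds for non-fundamental $D$ as well, gives
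\begin{equation}\label{e:class}
\frac{h^2C_T}{L(1,\chi_D)}=\frac{w^2}{2\pi}|D|^{\frac12}.
\end{equation}

Let $J_p$ be the integral \eqref{e:defJ} for $\pi_p$ and $\Lambda_p$. We recall the computation of its archimedean counterpart (compare \cite[Section 3.5]{DPSS}). The character $\Lambda_\infty$ is trivial. For $t\in T(\R)$, the normalized matrix coefficient of the lowest weight vector at $n(X)m(t)$ is $4^k\det(W_t-iX)^{-k}$, where $W_t=1_2+t\,\T t/\det t$ \cite[Proposition A.1]{KL}. Thus
\[
J_\infty=4^k\int_{\bar T(\R)}\int_{V(\R)}\det(W_t-iX)^{-k}e^{-2\pi i\Tr(SX)}\,dX\,dt ,
\]
which converges absolutely since $k>2$. Fourier inversion of Siegel's gamma integral shows that the inner integral is
\[
\frac{(2\pi)^{2k}\det(S)^{k-\frac32}\,e^{-2\pi\Tr(SW_t)}}{2\sqrt\pi\,\Gamma(k)\Gamma(k-\frac12)} .
\]
Here $\Tr(SW_t)=2\Tr(S)$ and $4\det S=L^2|D|$, so the duplication formula gives
\begin{equation}\label{e:arch}
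J_\infty=\frac{(4\pi)^{2k}}{\pi\,\Gamma(2k-1)}\,(L^2|D|)^{k-\frac32}\,e^{-4\pi\Tr(S)}.
\end{equation}

The identity of Furusawa and Morimoto holds for every tempered cuspidal representation with trivial central character and every anisotropic rational $S$. We state it for our data, with Liu's evaluation of the unramified local integrals inserted at the primes $p\nmid2LD$.

\begin{theorem}[{\cite[Theorem 1.2]{FM}, \cite[Theorem 2.2]{Liu}}]\label{t:FM}
Let $\Sigma$ be the set of primes dividing $2LD$. There is $\ell(\pi)\in\{1,2\}$ such that, for every $\Lambda\in\widehat{H_D}$,
\[
\frac{|B(\Lambda)|^2}{\br{\phi_F,\phi_F}}=\frac{C_T}{2^{\ell(\pi)}}\cdot\frac{\zeta^\Sigma(2)\,\zeta^\Sigma(4)\,L^\Sigma(1/2,\pi\times\AI(\Lambda))}{L^\Sigma(1,\pi,\Ad)\,L^\Sigma(1,\chi_D)}\cdot J_\infty\prod_{p\in\Sigma}J_p .
\]
\end{theorem}

We now obtain both parts of \cite[Theorem 3.5]{CMS}, the second of which is Theorem \ref{t:intro}.

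\begin{theorem}\label{t:main}
Let $F$ and $\pi$ be as in Theorem \ref{t:intro}.
\begin{enumerate}
\item For every $\Lambda\in\widehat{H_D}$,
\[
\Bigl|\sum_{t\in H_D}\Lambda(t)\,a(F,t)\Bigr|^2\ll_\eps\br{F,F}\frac{(4\pi)^{2k}}{\Gamma(2k-1)}L^{2k-3+\eps}|D|^{k-1+\eps}\,\frac{L(1/2,\pi\times\AI(\Lambda))}{L(1,\pi,\Ad)}.
\]
\item The bound \eqref{e:intro} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\pi$ is tempered, each Euler factor omitted in Theorem \ref{t:FM} is a product of at most ten terms $(1-z)^{-1}$ with $|z|\le2^{-1/2}$. Its absolute value therefore lies between two positive absolute constants. For fixed $C\ge1$ we have $C^{|\Sigma|}\ll_{C,\eps}(L|D|)^\eps$. So restoring these factors costs $O((L|D|)^\eps)$, and Proposition \ref{p:local} gives $\prod_{p\in\Sigma}J_p\ll(L|D|)^\eps$. By \eqref{e:period} and Theorem \ref{t:FM},
\[
\Bigl|\sum_{t\in H_D}\Lambda^{-1}(t)\,a(F,t)\Bigr|^2\ll(L|D|)^\eps\,\br{F,F}\cdot\frac{h^2C_T}{L(1,\chi_D)}\cdot e^{4\pi\Tr(S)}J_\infty\cdot\frac{L(1/2,\pi\times\AI(\Lambda))}{L(1,\pi,\Ad)}.
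\]
Insert \eqref{e:class} and \eqref{e:arch}. The character $\Lambda^{-1}$ is the Galois conjugate of $\Lambda$, so $\AI(\Lambda^{-1})=\AI(\Lambda)$, and (1) follows. Part (2) follows from (1), Parseval's identity
\[
\sum_{t\in H_D}|a(F,t)|^2=\frac1h\sum_{\Lambda\in\widehat{H_D}}\Bigl|\sum_{t\in H_D}\Lambda(t)\,a(F,t)\Bigr|^2,
\]
and Siegel's bound $h\gg|D|^{1/2-\eps}$.
\end{proof}

\subsection{Consequences under GRH}\label{s:sup}
We deduce Corollary \ref{c:GRH} by the method of \cite{Blomer,CMS}. From here on, $S=\mat a{b/2}{b/2}c$ is again an arbitrary element of $\Lambda_2$.

\begin{proof}[Proof of Corollary \ref{c:GRH}]
Under GRH the ratio of $L$-values in Theorem \ref{t:main} is $\ll(k|D|)^\eps$. By Fourier inversion on $H_D$, each $|a(F,t)|^2$ is at most the maximum over $\Lambda$ of the left side of part (1). Since $\Gamma(2k-1)\asymp4^kk^{-1/2}\Gamma(k)^2$, the first bound follows.

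For the second, let $\|F\|_2=1$ and take $Z$ in Siegel's fundamental domain. Then $Y=g\,\T g$ with $g=\mat10u1\mat{\sqrt{y_1}}00{\sqrt{y_2}}$ and $1\ll y_1\ll y_2$. Put
\[
M=\T gSg=\begin{bmatrix}y_1(a+bu+cu^2)&\sqrt{y_1y_2}\,(b/2+cu)\\ \sqrt{y_1y_2}\,(b/2+cu)&y_2c\end{bmatrix}.
\]
Let $x_1,x_2$ be the eigenvalues of $4\pi M/k$, and let $r=r(S)$ be the operator norm of $M-\frac k{4\pi}1_2$. The first bound and Stirling's formula give
\begin{equation}\label{e:sup}
(\det Y)^{\frac k2}|F(Z)|\ll k^{\frac34+\eps}\sum_{S\in\Lambda_2}\det(S)^{-\frac12+\eps}\prod_{i=1}^2(x_ie^{1-x_i})^{\frac k2}.
\end{equation}
The product is at most $\exp(-\delta\min(r^2/k,r))$ for an absolute $\delta>0$. Choosing $c$, $b$ and $a$ in turn, we see that the number of $S$ with $r(S)\le\rho$ is
\[
N(\rho)\ll\Bigl(1+\frac\rho{y_2}\Bigr)\Bigl(1+\frac\rho{\sqrt{y_1y_2}}\Bigr)\Bigl(1+\frac\rho{y_1}\Bigr)\ll\rho^3\qquad(\rho\ge1).
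\]
So the sum in \eqref{e:sup} is $O(1)$ for bounded $k$, and we may assume that $k$ is large. Put $\rho=k^{1/2+\eps}$. By dyadic summation, the terms with $r>\rho$ contribute $O(1)$. If $r(S)\le\rho$, then $\det S\asymp k^2/(y_1y_2)$ and $y_1\ll y_2\le y_2c\ll k$, so that $\sqrt{y_i}\,(1+\rho/y_i)\ll\rho$ for $i=1,2$. These terms therefore contribute
\[
\ll k^{-1+2\eps}\sqrt{y_1y_2}\,N(\rho)\ll k^{-1+2\eps}\rho^3=k^{\frac12+5\eps}.
\]
Inserting this in \eqref{e:sup} proves the second bound.
\end{proof}

\end{document}
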